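\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Hypersurfaces with proper mean curvature vector]{Hypersurfaces with proper mean curvature vector in pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a nondegenerate hypersurface of a pseudo-Riemannian space form whose mean curvature vector satisfies $\Delta\vec H=\alpha\vec H$ for a constant $\alpha$. We prove that its mean curvature is constant. There is no restriction on the dimension, the index or the Jordan form of the shape operator. This settles the conjecture of Arvanitoyeorgos and Kaimakamis. It follows that every biharmonic hypersurface with real principal curvatures in a pseudo-Euclidean space is minimal.
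\end{abstract}

\maketitle

\section{Introduction}

In 1988, in his work on submanifolds of finite type, B. Y. Chen \cite{Chen1988} began the study of immersions whose mean curvature vector field satisfies
\begin{equation}\label{pmcv}
\Delta\vec H=\alpha\vec H,\qquad \alpha\in\mathbb R.
\end{equation}
Such an immersion is said to have \emph{proper mean curvature vector}. The equation makes sense for any nondegenerate submanifold $M^n$ of a pseudo-Riemannian manifold, with $\Delta$ the rough Laplacian of the pull-back of the ambient tangent bundle. In a flat ambient space it is satisfied by all submanifolds of null 2-type. In an ambient space of constant curvature $c$, the case $\alpha=nc$ is the biharmonic equation.

Indefinite metrics admit solutions of a new kind. For instance, Chen and Ishikawa \cite{CI} found non-minimal biharmonic surfaces in four-dimensional pseudo-Euclidean spaces. Hypersurfaces have nevertheless been expected to be rigid, and in 2013 the following statement was proposed in \cite{AK}.

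\smallskip
{\bf The Arvanitoyeorgos--Kaimakamis conjecture}: \emph{Every nondegenerate hypersurface of a pseudo-Euclidean space $\mathbb E^{n+1}_s$ which satisfies \eqref{pmcv} has constant mean curvature.}
\smallskip

The conjecture, or its analogue for the space form $\mathbb M^{n+1}_s(c)$ of index $s$ and curvature $c$, has been verified for the following classes, among others:
\begin{itemize}
\item surfaces in $\mathbb E^3$ and $\mathbb E^3_1$ \cite{Chen1988}, \cite{FL};
\item hypersurfaces in $\mathbb E^4$ and $\mathbb E^5$ \cite{Defever}, \cite{FZ};
\item hypersurfaces in $\mathbb E^4_s$ \cite{ADK}, \cite{AKM}, \cite{AK};
\item four-dimensional hypersurfaces with diagonalizable shape operator \cite{YLD}, \cite{GA};
\item hypersurfaces of $\mathbb E^{n+1}_s$ with at most three distinct principal curvatures, if the shape operator is diagonalizable or $s=1$ \cite{LY1}, \cite{LY2};
\item Lorentz hypersurfaces of $\mathbb E^{n+1}_1$ with a non-real principal curvature \cite{DAG}, \cite{GS}.
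\end{itemize}
Hypersurfaces of constant scalar curvature are studied in \cite{Du}. A lightlike gradient of the mean curvature was excluded for Lorentz hypersurfaces of $\mathbb E^{n+1}_1$ in \cite{Light}.

There has been much recent progress in the Riemannian case $s=0$. Biharmonic hypersurfaces of Euclidean space were shown to be minimal by Abraham (see the account in \cite{FHY}). Fu, Hong and Yang \cite{FHY} and Wang \cite{Wang} proved the same for all $c\le0$, and \cite{Wang} covers \eqref{pmcv} whenever $\alpha\le 0$. For $\alpha>0$ these methods bound a non-constant mean curvature but do not exclude it. They rest on real inequalities such as $\tr A^2\ge0$ for the shape operator $A$. In indefinite signature such inequalities fail, $A$ may have Jordan blocks and non-real eigenvalues, and the gradient of the mean curvature may be lightlike.

In this paper we prove the conjecture in full, for every value of $c$. Hypersurfaces are always smooth and connected.

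\begin{theorem}\label{main}
Let $M^n$ be a nondegenerate hypersurface of $\mathbb M^{n+1}_s(c)$, where $n$, $s$ and $c$ are arbitrary. If $\Delta\vec H=\alpha\vec H$ for a constant $\alpha$, then the mean curvature of $M^n$ is constant.
\end{theorem}

Our starting point is the idea used by Fu and Hong \cite{FH} for Riemannian biharmonic hypersurfaces of constant scalar curvature. Along a gradient curve of the mean curvature, the principal curvatures and certain connection coefficients solve a system of Riccati type. Repeated differentiation turns this system into algebraic relations between power sums, and a contradiction is read off from the terms of highest degree.

We show that the same system holds, with complex unknowns, for an arbitrary shape operator (Lemma \ref{system}), after ruling out a lightlike gradient by a trace identity (Lemma \ref{null}). The explicit elimination in \cite{FH} needs a bound on the number of principal curvatures. We use the algebraic relations instead to realize the mean curvature as a rational function on a projective curve or surface (Lemma \ref{algebraic}). We then use their terms of highest degree to show that this function has no pole.

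The theorem gives a characterization of the solutions of \eqref{pmcv}. Let $\xi$ be a unit normal and $\varepsilon=\langle\xi,\xi\rangle=\pm1$. Minimal means $\vec H=0$.

\begin{corollary}\label{cor1}
A non-minimal nondegenerate hypersurface of $\mathbb M^{n+1}_s(c)$ satisfies \eqref{pmcv} if and only if its mean curvature is constant and $\varepsilon\tr A^2=\alpha$. Its scalar curvature is then constant. In particular, every null 2-type hypersurface of $\mathbb E^{n+1}_s$ has constant mean curvature and constant scalar curvature.
\end{corollary}

For the biharmonic equation we obtain:

\begin{corollary}\label{cor2}
A nondegenerate biharmonic hypersurface of $\mathbb M^{n+1}_s(c)$ with real principal curvatures and $\varepsilon c\le0$ is minimal. This applies to all hypersurfaces of $\mathbb E^{n+1}_s$ with diagonalizable shape operator, and to all spacelike hypersurfaces of Minkowski space and de Sitter space.
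\end{corollary}

\begin{remark}
The proof does not depend on the index. Hence Theorem \ref{main} also includes the Riemannian case with $\alpha>0$, such as biharmonic hypersurfaces of spheres. We do not classify the solutions of constant mean curvature. In particular, we do not decide whether the assumption of real principal curvatures can be dropped from Corollary \ref{cor2} when $c=0$.
\end{remark}

Section 2 fixes the notation and states the basic equations. Section 3 contains three geometric lemmas, which reduce the problem to a system of ordinary differential equations, and three lemmas on the complex solutions of that system. Theorem \ref{main} and its corollaries are proved in Section 4.

\section{Preliminaries}

Let $M^n$ be a nondegenerate hypersurface of $\mathbb M^{n+1}_s(c)$ with a local unit normal $\xi$. The Levi-Civita connections $\nabla$ of $M^n$ and $\tilde\nabla$ of the ambient space are related by
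\[
\tilde\nabla_XY=\nabla_XY+\varepsilon\langle AX,Y\rangle\xi,\qquad \tilde\nabla_X\xi=-AX .
\]
The operator $A$ is self-adjoint, and its complex eigenvalues are the principal curvatures. We have $\vec H=H\xi$ with $nH=\varepsilon\tr A$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the equations of Gauss and Codazzi read
\begin{gather*}
R(X,Y)Z=c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)+\varepsilon\big(\langle AY,Z\rangle AX-\langle AX,Z\rangle AY\big),\\
(\nabla_XA)Y=(\nabla_YA)X .
\end{gather*}
Our sign convention is $\Delta f=-\operatorname{div}\grad f$. The Codazzi equation gives $\Delta\xi=\grad\tr A+\varepsilon(\tr A^2)\xi$, and therefore
\[
\Delta\vec H=(\Delta H+\varepsilon H\tr A^2)\,\xi+2A\grad H+H\grad\tr A .
\]
This yields the following standard criterion (cf. \cite{ADK}).

\begin{proposition}\label{criterion}
Put $\kappa=-\frac12\tr A$ and $V=\grad\kappa$. Then \eqref{pmcv} holds if and only if
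\begin{equation}\label{basic}
\begin{cases}
\operatorname{div}V=\kappa\,(\varepsilon\tr A^2-\alpha),\\
AV=\kappa V .
\end{cases}
\end{equation}
\end{proposition}

Changing the sign of the ambient metric preserves $A$ and replaces $(s,c,\varepsilon,\alpha)$ by $(n+1-s,-c,-\varepsilon,-\alpha)$. In proving Theorem \ref{main} we may therefore assume that $\varepsilon=1$.

We use two standard facts of algebraic geometry. First, the normalization of an irreducible complex projective variety in a finite extension of its function field is a normal projective variety, and it is finite over the original one. Second, a non-constant rational function on a normal projective variety has a pole along some prime divisor, and the variety is smooth at a general point of that divisor.

\section{Some lemmas}

Let $M^n$ satisfy \eqref{basic} with $\varepsilon=1$, and suppose that $H$ is not locally constant. We work on an open set $U\neq\emptyset$ on which $V\ne0$ and $\kappa\ne0$, and we shrink $U$ when necessary. Let $WX=\nabla_XV$ be the Hessian operator of $\kappa$. It is self-adjoint, and $\tr W=\operatorname{div}V$.

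\begin{lemma}\label{commute}
We have $AW=WA$, and for all tangent vectors $X,Y$,
\begin{gather}
(\nabla_VA)X=(\kappa-A)WX+\langle X,V\rangle V,\label{dA}\\
(\nabla_XW)Y-(\nabla_YW)X=\langle Y,V\rangle(c+\kappa A)X-\langle X,V\rangle(c+\kappa A)Y.\label{dW}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $AV=\kappa V$ along $X$ and using the Codazzi equation gives \eqref{dA}. All operators in \eqref{dA} other than $AW$ are self-adjoint. Hence $AW$ is self-adjoint, that is, $AW=WA$. The left side of \eqref{dW} equals $R(X,Y)V$, so \eqref{dW} is the Gauss equation.
\end{proof}

\begin{lemma}\label{null}
The function $\langle V,V\rangle$ does not vanish identically on $U$.
\end{lemma}

\begin{proof}
Suppose that it does. Then $WV=\frac12\grad\langle V,V\rangle=0$. So the integral curves of $V$ are geodesics, and $\kappa$ is constant on each of them.

We first show that $W$ is nilpotent. The operators $W$ and $B=A-\kappa$ take values in $V^\perp$, so their non-zero eigenvalues can be computed on $V^\perp$. This subbundle is parallel along an integral curve of $V$. In a parallel frame of $V^\perp$, equations \eqref{dA} and \eqref{dW}, together with $(\nabla_XW)V=-W^2X$, give $B'=-BW$ and $W'=-W^2$. Hence
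\[
W(t)=W(0)\big(1+tW(0)\big)^{-1},\qquad B(t)=B(0)\big(1+tW(0)\big)^{-1}.
\]
The commuting matrices $W(0)$ and $B(0)$ can be made upper triangular simultaneously over $\C$. Let $w_i$ and $b_i$ be their diagonal entries. Since $\tr A^2=\tr B^2-(n+4)\kappa^2$, the first equation of \eqref{basic} becomes
\[
\sum_i\frac{w_i}{1+tw_i}=\kappa\sum_i\frac{b_i^2}{(1+tw_i)^2}+\text{const}.
\]
This is an identity of rational functions of $t$. All residues of the right side vanish. If $w_i\neq0$, the residue of the left side at $-1/w_i$ is a positive integer. So every $w_i$ is zero. Thus $W$ is nilpotent on $U$, and \eqref{basic} gives $\tr A^2=\alpha$.

We claim next that, after shrinking $U$,
\begin{equation}\label{traces}
\tr(W\nabla_YA)=\tr(A\nabla_YW)=0\quad\text{for all }Y.
\end{equation}
We may assume that all powers of $W$ have constant rank. Choose a smooth frame adapted to the flag $\ker W\subset\ker W^2\subset\cdots$, which $A$ preserves. In this frame $A$ and its entrywise derivative $Y(A)$ are block upper triangular, and $W$ is strictly block upper triangular. If $\Theta$ is the connection matrix evaluated on $Y$, then
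\[
\tr(W\nabla_YA)=\tr\big(W\,Y(A)\big)+\tr\big(W[\Theta,A]\big)=\tr\big(\Theta[A,W]\big)=0 .
\]
Since also $\tr(AW)=0$ on $U$, the claim follows.

Now differentiate $AW=WA$:
\[
(\nabla_XA)WY+A(\nabla_XW)Y=(\nabla_XW)AY+W(\nabla_XA)Y .
\]
We take the trace of each of the four terms as a linear map of $X$. By the Codazzi equation, the first gives $\tr\nabla_{WY}A=-2\langle V,WY\rangle=0$, and the fourth gives $\tr(W\nabla_YA)=0$. By \eqref{dW}, \eqref{traces} and $\tr W=0$, the second and third give respectively
\[
\langle Y,V\rangle\big(\tr(cA+\kappa A^2)-\kappa(c+\kappa^2)\big),\qquad
\kappa\langle Y,V\rangle\big(nc+\kappa\tr A-(c+\kappa^2)\big).
\]
Choose $Y$ with $\langle Y,V\rangle\neq0$, and insert $\tr A=-2\kappa$ and $\tr A^2=\alpha$. We obtain $2\kappa^2=(n+2)c-\alpha$. So $\kappa$ is locally constant, which contradicts $V\neq0$.
\end{proof}

For $s=0$, the next lemma is, up to normalization, the system of \cite[Lemma 3.2]{FH}. Its matrix form along a single curve appears for $s=0$ in \cite{Wang}. From now on $N=n-1$, and the indices $i,j$ run from $1$ to $N$.

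\begin{lemma}\label{system}
There are constants $a,b$ and holomorphic functions $\lambda_i,\omega_i,K$ on a disc in $\C$, with $K$ non-constant, such that
\begin{gather}
\lambda_i'=(\lambda_i-K)\omega_i,\qquad \omega_i'=\omega_i^2-K\lambda_i-a,\qquad 3K=-\sum\lambda_i,\label{ric}\\
K''-\Omega K'+K\Big(K^2+\sum\lambda_i^2+b\Big)=0,\qquad\text{where }\ \Omega=\sum\omega_i .\label{scalar}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{null} we may assume that $\langle V,V\rangle\ne0$ on $U$. We may also assume that the algebraic multiplicity $m$ of the eigenvalue $\kappa$ is constant. The spectral projection $\Pi$ onto its generalized eigenspace is then a polynomial in $A$ with smooth coefficients, and $\tr(\Pi A)=m\kappa$.

The operator $\nabla_V\Pi$ maps the kernel and the image of $\Pi$ into each other, so $\tr(A\nabla_V\Pi)=0$. The operator $\Pi(\kappa-A)$ is nilpotent and commutes with $W$, so $\tr(\Pi(\kappa-A)W)=0$. Hence \eqref{dA} gives
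\[
m\langle V,V\rangle=V\big(\tr(\Pi A)\big)=\tr(\Pi\nabla_VA)=\langle V,V\rangle .
\]
Thus $m=1$. As $W$ commutes with $A$, the vector $WV$ is a multiple of $V$.

Let $e$ be the unit vector field in the direction of $V$, and let $\sigma=\langle e,e\rangle=\pm1$. Then $\nabla_ee=0$, and $e^\perp$ is invariant under $A$ and $W$. On $e^\perp$ put $SX=AX$ and $TX=-\nabla_Xe$. The operator $T$ is a multiple of $W|_{e^\perp}$, so $ST=TS$. Fix an integral curve of $e$ and a parallel frame of $e^\perp$ along it. From \eqref{dA}, and from the Gauss equation for $R(X,e)e=(T'-T^2)X$, we get
\begin{equation}\label{matrix}
S'=(S-\kappa)T,\qquad T'=T^2+\sigma(c+\kappa S),\qquad \tr S=-3\kappa .
\end{equation}
Since $V=\sigma e(\kappa)e$, we have $\kappa'\neq0$, and the first equation of \eqref{basic} reads
\[
\kappa''-\kappa'\tr T=\sigma\kappa\,(\kappa^2+\tr S^2-\alpha).
\]

After a constant complex change of frame, $S(0)$ and $T(0)$ are upper triangular. By uniqueness for \eqref{matrix}, so are $S(t)$ and $T(t)$. Let $\omega_i$ be the diagonal entries of $T$, let $\lambda_i$ be those of $\sqrt{-\sigma}\,S$, and put $K=\sqrt{-\sigma}\,\kappa$. Then \eqref{ric} and \eqref{scalar} hold with $a=-\sigma c$ and $b=\sigma\alpha$. As \eqref{ric} is an autonomous polynomial system for $\lambda_i,\omega_i$, its solution extends holomorphically to a disc. Equation \eqref{scalar} persists by the identity theorem.
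\end{proof}

It remains to show that \eqref{ric} and \eqref{scalar} have no such solution. Summing the equations for $\omega_i$ gives
\begin{equation}\label{Ksq}
3K^2=\sum(\omega_i'-\omega_i^2+a).
\end{equation}
We first exclude poles of $K$ along a single trajectory.

\begin{lemma}\label{puiseux}
Let the prime denote the derivation $g\,d/d\pi$ of the field $\C((\pi))$ of formal Laurent series, where $0\neq g\in\C((\pi))$. Suppose that $\lambda_i,\omega_i,K\in\C((\pi))$ satisfy \eqref{ric} and \eqref{scalar}, and that $\omega_i=-y_i'/y_i$ with $0\ne y_i\in\C((\pi))$. Then $K$ has no pole.
\end{lemma}

\begin{proof}
If $\ord g\ge1$, then $\omega_i$ and $\omega_i'$ have no pole, and \eqref{Ksq} gives the claim.

Let $\ord g\le0$. Then $t=\int_0^\pi d\pi/g$ has positive order. So all our series are Puiseux series in $t$, and the prime is $d/dt$. Dots will denote terms of higher order. We have $\omega_i=-r_i/t+\cdots$, where $r_i$ is the order of $y_i$ in $t$. By \eqref{Ksq}, a pole of $K$ must have the form
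\[
K=kt^{\beta-1}+\cdots,\qquad k\neq0,\quad 0\le\beta<1 .
\]

{\bf Case} A. $\beta=0$. By \eqref{ric}, $\lambda_i=l_i/t+\cdots$ with
\[
kl_i=r_i^2-r_i,\qquad l_i(r_i-1)=kr_i,\qquad \sum l_i=-3k .
\]
So either $r_i=l_i=0$, or $r_i=1\pm k$ and $l_i=\pm r_i=k\pm1$. In both cases $l_i^2-r_i=kl_i$. The coefficient of $t^{-3}$ in \eqref{scalar} now gives
\[
0=2+k^2+\sum(l_i^2-r_i)=2-2k^2 .
\]
Thus $k=\pm1$, and each $l_i$ is $0$ or $2k$. This contradicts $\sum l_i=-3k$.

{\bf Case} B. $0<\beta<1$. Put $\tau_i=-\omega_iy_i$ and $\eta_i=\lambda_iy_i$. Then
\[
y_i'=\tau_i,\qquad \tau_i'=K\eta_i+ay_i,\qquad \eta_i'=K\tau_i .
\]
If the vector $(y_i,\tau_i,\eta_i)$ had order $r\neq0$, its derivative would have order $r-1$, whereas the right sides have order at least $r+\beta-1$. So this vector has a finite non-zero value at $t=0$. Put $\vartheta=kt^\beta/\beta$. After multiplying $y_i$ by a constant, there are three possibilities.
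\begin{enumerate}
\item $y_i(0)\ne0$. Then $\lambda_i$ and $\omega_i$ have no pole.
\item The value at $0$ is $(0,1,h_i)$. Integration gives $\eta_i=h_i+\vartheta+\cdots$ and $y_i=t\big(1+h_i\vartheta/(\beta+1)+\cdots\big)$. Hence
\[
\omega_i=-\frac1t+\cdots,\qquad
\lambda_i=\frac1t\Big(h_i+\Big(1-\frac{h_i^2}{\beta+1}\Big)\vartheta+\cdots\Big).
\]
\item The value at $0$ is $(0,0,1)$. Then $\tau_i=\vartheta+\cdots$, and therefore $\lambda_i=\beta(\beta+1)k^{-1}t^{-1-\beta}+\cdots$.
\end{enumerate}
The leading terms in (3) cannot cancel in $\sum\lambda_i=-3K$, so (3) does not occur. Let $m\ge0$ be the number of indices of type (2), and let $h$ be the sum of the corresponding $h_i^2$. The coefficient of $t^{\beta-1}$ in $3K+\sum\lambda_i=0$ and that of $t^{\beta-3}$ in \eqref{scalar} give
\[
h=(\beta+1)(3\beta+m),\qquad (\beta-1)(\beta-2)+m(\beta-1)+h=0 .
\]
Eliminating $h$, we find $4\beta^2+2m\beta+2=0$. This is impossible for $\beta>0$.
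\end{proof}

We now pass to algebraic equations. In the variables $p_i=\frac12(\omega_i+\lambda_i)$ and $q_i=\frac12(\omega_i-\lambda_i)$, the system \eqref{ric} becomes
\begin{equation}\label{pq}
p_i'=p_i(\omega_i-K)-\frac a2,\qquad q_i'=q_i(\omega_i+K)-\frac a2,\qquad 3K=\sum(q_i-p_i).
\end{equation}
Both \eqref{pq} and \eqref{scalar} are preserved by the symmetry which exchanges $p$ and $q$ and changes the sign of $K$.

If $K'$ and $K''$ are computed from \eqref{ric}, then $\frac92$ times the left side of \eqref{scalar} becomes the polynomial $\Phi=\Phi_0+\frac32\big(3b-(N+3)a\big)K$, where
\[
\Phi_0=-3\sum\lambda_i\omega_i^2+\Omega\sum\lambda_i\omega_i+K\Big(3\sum\omega_i^2+6\sum\lambda_i^2+9K^2-\Omega^2\Big).
\]
The Riemannian form of this polynomial is given in \cite{FHY}. Put $P_l=\sum p_i^l$ and $Q_l=\sum q_i^l$. At points where $p_iq_i=0$ for all $i$, the cubic $\Phi_0$ reduces to
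\begin{equation}\label{split}
\begin{split}
\Phi_0={}&3(Q_3-P_3)+2(Q_1Q_2-P_1P_2)\\
&+4(Q_1P_2-P_1Q_2)-\tfrac43P_1Q_1(Q_1-P_1).
\end{split}
\end{equation}

Let $\mathcal D$ be the derivation of the polynomial ring $\C[p,q]$ defined by \eqref{pq}, and let $\mathcal D_0$ be the one obtained for $a=0$. Every solution of \eqref{ric} and \eqref{scalar} satisfies
\begin{equation}\label{all}
(\mathcal D^k\Phi)(p,q)=0,\qquad k=0,1,2,\dots.
\end{equation}
The polynomial $\mathcal D^k\Phi$ has degree at most $k+3$, and its homogeneous part of that degree is $\mathcal D_0^k\Phi_0$. Let $\mathcal C\subset\C^{2N}$ be the cone of common zeros of all the $\mathcal D_0^k\Phi_0$.

\begin{lemma}\label{cone}
Let $(p,q)$ be a non-zero point of $\mathcal C$ such that $p_iq_i=0$ for all $i$ and the non-zero $q_i$, if any, are all equal. Let $m$ be the number of non-zero $q_i$. Then $m\ge1$, exactly $m$ of the $p_i$ are non-zero, and all non-zero coordinates of $(p,q)$ are equal.
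\end{lemma}

\begin{proof}
If $p=0$, then \eqref{split} gives $\Phi_0=(3+2m)Q_3\neq0$. So $p\ne0$.

Consider the solution of \eqref{pq} with $a=0$ starting at $(p,q)$. By Taylor's formula, $\Phi_0$ vanishes along it. Zero coordinates stay zero, and the non-zero $q_i$ stay equal. Define $\rho$ and a new parameter $z$ by
\[
\rho'=-K\rho,\quad \rho(0)=1,\qquad z'=\rho,\quad z(0)=0 .
\]
For the non-zero $p_i$, the function $\hat p_i=p_i/\rho$ satisfies $d\hat p_i/dz=\hat p_i^{\,2}$. Thus $\hat p_i=1/(z_i-z)$, where $z_i=1/p_i(0)$. Put $\hat P_l=\sum(z_i-z)^{-l}$, the sum being over these indices.

If $m=0$, then \eqref{split} gives $3\hat P_3+2\hat P_1\hat P_2=0$. This is absurd, because the left side has a triple pole at each $z_i$. So $m\geq1$. Let $w$ be the common value of the non-zero $q_i/\rho$. By \eqref{pq} and \eqref{split},
\begin{gather}
3\,\frac{dw}{dz}=w\big((3+2m)w-2\hat P_1\big),\label{wode}\\
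m(3+2m)w^3-\tfrac43m(3+m)\hat P_1w^2+\tfrac43m(3\hat P_2+\hat P_1^2)w=3\hat P_3+2\hat P_1\hat P_2.\label{wcubic}
\end{gather}
So $w$ is an algebraic function of $z$, and both equations hold for all its analytic continuations.

We examine a branch of $w$ at a point $z_j$ and at $\infty$. At $z_j$, let $\zeta=z_j-z$ and let $k$ be the number of indices with $z_i=z_j$. At $\infty$, let $\zeta=-z$ and let $k$ be the number of all non-zero $p_i$. In both cases $\zeta^l\hat P_l\to k$. By \eqref{wcubic}, $\zeta w$ tends to a root $r$ of
\begin{equation}\label{rcubic}
m(3+2m)r^3-\tfrac43mk(3+m)r^2+\tfrac43mk(3+k)r-k(3+2k)=0 .
\end{equation}
In particular $r\neq0$. Differentiating the Puiseux expansion of $w$ shows that $\zeta^2\,dw/dz\to r$. Hence \eqref{wode} gives $r=(3+2k)/(3+2m)$. For this value the left side of \eqref{rcubic} equals
\[
\frac{9(m-k)(3+2k)}{(3+2m)^2}.
\]
So $k=m$ and $r=1$, both at $z_j$ and at $\infty$.

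It follows that there are exactly $m$ non-zero $p_i$ and that all the $z_i$ coincide. Then $(z_j-z)w$ is a root of \eqref{rcubic} for every $z$. It is therefore constant, and equal to its limit $1$. Setting $z=0$ completes the proof.
\end{proof}

Lemma \ref{cone} also applies when the coordinates are meromorphic functions on a connected Riemann surface. It suffices to evaluate at a point where they are all finite and where any two of the functions $0,p_i,q_j$ that are distinct take distinct values.

From now on we fix a solution as in Lemma \ref{system}. Let $L$ be the three-dimensional space of holomorphic solutions $\ell=(y_\ell,u_\ell,v_\ell)$ of the linear system
\begin{equation}\label{linear}
y'=-u-v,\qquad u'=-Ku-\frac a2\,y,\qquad v'=Kv-\frac a2\,y .
\end{equation}
If $y_i=\exp(-\int\omega_i)$, then by \eqref{pq}
\[
\ell_i=(y_i,u_i,v_i):=(y_i,\,p_iy_i,\,q_iy_i)\in L .
\]
The symmetry exchanging $p$ and $q$ also exchanges $u$ and $v$. Differentiation shows that
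\begin{equation}\label{form}
G(\ell,\tilde\ell)=2(u_\ell v_{\tilde\ell}+v_\ell u_{\tilde\ell})-a\,y_\ell y_{\tilde\ell}
\end{equation}
is constant, so $G$ is a complex bilinear form on $L$. In the real case, the factors $y_i$ and the constants $G(\ell_i,\ell_i)$ are used in \cite{FHY}.

If $a\neq0$, then $G$ is nondegenerate. Let $X$ be a fundamental matrix of \eqref{linear} with $G$-orthonormal columns, and let $(x_1,x_2,x_3)$ be its first row. If $J$ is the matrix of the quadratic form $4uv-ay^2$, then $X^TJX=I$, and so $XX^T=J^{-1}$. We record:
\begin{equation}\label{normal}
x_1^2+x_2^2+x_3^2=-1/a\quad\text{if }a\ne0,\qquad\quad (1,0,0)\in L\quad\text{if }a=0 .
\end{equation}

Let $F$ be the field of meromorphic functions on the disc generated over $\C$ by all $y_\ell,u_\ell,v_\ell$. It is finitely generated, it contains $p_i$, $q_i$ and $K$, and it is stable under the derivation $Df=f'$. Let $F_0$ be the subfield generated by the ratios $y_\ell/y_{\tilde\ell}$ with $y_{\tilde\ell}\neq0$. Since $\dim L=3$, two such ratios generate $F_0$.

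\begin{lemma}\label{algebraic}
The field $F$ is a finite extension of $F_0$.
\end{lemma}

\begin{proof}
Let $F_1$ be the field of elements of $F$ that are algebraic over $F_0$. By \eqref{normal}, it contains every $y_\ell$. By \eqref{form}, it contains every $u_\ell v_{\tilde\ell}+v_\ell u_{\tilde\ell}$. Choose $\tilde\ell$ with $u_{\tilde\ell}v_{\tilde\ell}\ne0$ and put $\theta=u_{\tilde\ell}$. For each $\ell$, the quadratic polynomial $(u_\ell-xu_{\tilde\ell})(v_\ell-xv_{\tilde\ell})$ in $x$ has coefficients in $F_1$. So its roots lie in $F_1$, and hence
\[
u_\ell/\theta\in F_1,\qquad \theta v_\ell\in F_1 .
\]
It remains to prove that $\theta\in F_1$.

Suppose not. Then $\theta$ is transcendental over $F_1$. Write $p_i=\theta\tilde p_i$ and $q_i=\theta^{-1}\tilde q_i$ with $\tilde p_i,\tilde q_i\in F_1$. The left side of \eqref{all} is a Laurent polynomial in $\theta$ over $F_1$, so all its coefficients vanish. The coefficient of $\theta^{k+3}$ is $(\mathcal D_0^k\Phi_0)(\tilde p,0)$. Thus $(\tilde p,0)$ lies in $\mathcal C$, and Lemma \ref{cone} forces $\tilde p=0$. By symmetry $\tilde q=0$. Then $K=0$, a contradiction.
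\end{proof}

\section{Proof of Theorem 1.1}

Suppose that $H$ is not locally constant. Lemma \ref{system} provides a solution of \eqref{ric} and \eqref{scalar} with non-constant $K$. By Lemma \ref{algebraic}, the fields $F_0\subset F$ have the same transcendence degree $d$ over $\C$, and $d$ is $1$ or $2$.

The field $F_0$ is the function field of an irreducible subvariety of the plane $\mathbb P^2=\mathbb P(L^*)$, namely the Zariski closure of the curve $t\mapsto[\ell\mapsto y_\ell(t)]$. Let $Z$ be the normalization of this variety in $F$. Then $D$ is a non-zero rational vector field on $Z$, and $K$ has a pole along some prime divisor $E\subset Z$. Let $\pi\in F$ vanish to first order along $E$.

If $d=2$, there is a unique integer $\nu$ such that $\tilde D=\pi^\nu D$ is holomorphic and non-zero at a general point of $E$. We distinguish three cases.

\medskip
{\bf Case} A. $d=1$. Then $E$ is a point of a smooth curve. Expansion at $E$ embeds $F$ in $\C((\pi))$ and turns $D$ into $(D\pi)\,d/d\pi$. The pole of $K$ contradicts Lemma \ref{puiseux}.

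\medskip
{\bf Case} B. $d=2$, and $\tilde D$ is transverse to $E$ at a general point. Choose such a point at which $\pi$ is a local equation of $E$, and at which each non-zero function among $K,\lambda_i,\omega_i,y_i$ is a power of $\pi$ times a unit. The local integral curve of $\tilde D$ through this point can be parametrized by $\pi$. Restricting to it, we obtain Laurent series which satisfy the hypotheses of Lemma \ref{puiseux}, and $K$ still has a pole. This is again a contradiction.

\medskip
{\bf Case} C. $d=2$, and $\tilde D$ is tangent to $E$. We use the non-archimedean absolute value $|f|=2^{-\ord_Ef}$ on $F$. Non-zero constants have absolute value $1$, and $|K|>1$. Put $\mu=|\pi|^{-\nu}$. Writing $f$ as a power of $\pi$ times a unit, we see from the tangency that
\begin{equation}\label{mu}
|Df|\le\mu|f|\qquad\text{for all }f\in F .
\end{equation}
Equality holds if $|f|=1$ and $f$ is non-constant on $E$, because $\tilde D$ restricts to a non-zero vector field on $E$. By \eqref{mu} we have $|\omega_i|\le\mu$ and $|\omega_i'|\le\mu^2$. So \eqref{Ksq} and $|K|>1$ imply $\mu>1$.

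\smallskip
\emph{Step 1: first estimates.} Put $\|y\|=\max_{\ell\in L}|y_\ell|$, and define $\|u\|$ and $\|v\|$ in the same way. Each maximum is attained at all $\ell$ outside a proper subspace of $L$. By \eqref{normal}, $\|y\|\ge1$. Applying $4u_\ell v_\ell=G(\ell,\ell)+ay_\ell^2$ to a general $\ell$, we get
\[
\|u\|\,\|v\|\le\|y\|^2 .
\]

Since $Z\to\mathbb P^2$ is finite, the image of $E$ is an irreducible curve $\Gamma$. Hence some ratio $f=y_\ell/y_{\tilde\ell}$ with $|y_\ell|=|y_{\tilde\ell}|=\|y\|$ is non-constant on $E$. By \eqref{linear},
\[
\mu=|Df/f|\le\max(\|u\|,\|v\|)/\|y\| .
\]
Using the symmetry, we may assume that
\begin{equation}\label{Lambda}
\Lambda:=\|u\|/\|y\|\ge\mu>1,\qquad\text{and hence}\qquad \|v\|/\|y\|\le\Lambda^{-1}.
\end{equation}

The subspace $L_0=\{\ell:|y_\ell|<\|y\|\}$ consists of the linear forms vanishing on $\Gamma$, so $\dim L_0\le1$. Let $I_0=\{i:\ell_i\in L_0\}$. By \eqref{Lambda},
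\begin{equation}\label{off}
|p_j|\le\Lambda,\qquad |q_j|\le\Lambda^{-1}\qquad (j\notin I_0).
\end{equation}

\smallskip
\emph{Step 2: the terms of highest degree.} Put $\delta=\max_i\max(|p_i|,|q_i|)$, so that $\delta\ge|K|>1$. Divide all $p_i,q_i$ by one element of $F$ of absolute value $\delta$, and let $\bar p_i,\bar q_i$ be the restrictions of the quotients to $E$. By \eqref{all}, $(\bar p,\bar q)$ is a non-zero point of $\mathcal C$ with coordinates in $\C(E)$.

Lemma \ref{cone} excludes $\bar q=0$. So by \eqref{off} the set $I_0$ has $m\geq1$ elements, and $\Gamma$ is a line. Let $\ell_0=(y_0,u_0,v_0)$ span $L_0$. For $i\in I_0$, the pairs $(p_i,q_i)$ all equal $(p_0,q_0):=(u_0/y_0,v_0/y_0)$, and $|q_0|=\delta$.

We claim that $\|y\|=1$. Suppose that $\|y\|>1$. If $a\ne0$, then by \eqref{normal} the line $\Gamma$ lies in the smooth conic $x_1^2+x_2^2+x_3^2=0$, which is impossible. If $a=0$, then $(1,0,0)$ spans $L_0$, which contradicts $q_0\neq0$. This proves the claim.

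Consequently $|y_0|<1$ and $|v_0|\le\Lambda^{-1}$. Moreover $|u_0+v_0|=|Dy_0|<\Lambda$ by \eqref{mu}, so $|u_0|<\Lambda$. The constant $G(\ell_0,\ell_0)=4u_0v_0-ay_0^2$ thus has absolute value less than $1$, and it must be zero. Hence $4p_0q_0=a$, and
\begin{equation}\label{p0}
|p_0|\le\delta^{-1}.
\end{equation}

Now $(\bar p,\bar q)$ satisfies all the hypotheses of Lemma \ref{cone}. Therefore the set $I_1=\{j:|p_j|=\delta\}$, which is disjoint from $I_0$, has exactly $m$ elements, and
\begin{equation}\label{close}
|p_j-q_0|<\delta\qquad(j\in I_1).
\end{equation}
In particular $\delta\le\Lambda$ by \eqref{off}, and so
\begin{equation}\label{qj}
|q_j|\le\delta^{-1}\qquad(j\notin I_0).
\end{equation}

\smallskip
\emph{Step 3: sharper estimates for the $p_j$.} Let $j\notin I_0$, so that $|y_j|=1$, and put $\gamma_j=G(\ell_0,\ell_j)\in\C$. Dividing \eqref{form} by $y_0y_j$ and using \eqref{p0} and \eqref{qj}, we get
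\begin{equation}\label{gamma}
\Big|2q_0p_j-\frac{\gamma_j}{y_0y_j}\Big|=|a-2p_0q_j|\le1 .
\end{equation}
If $\gamma_j=0$, this gives $|p_j|\le\delta^{-1}$. If $\gamma_j\ne0$, it gives $|p_j|=(\delta|y_0|)^{-1}$, which does not depend on $j$. Since $I_1\neq\emptyset$, it follows that $|y_0|=\delta^{-2}$, and that $\gamma_j\neq0$ exactly for $j\in I_1$. Together with \eqref{p0}, this shows that
\begin{equation}\label{pj}
|p_j|\le\delta^{-1}\qquad(j\notin I_1).
\end{equation}

Multiply the $\ell_j$ with $j\in I_1$ by constants so that $\gamma_j=1$. For $i,j\in I_1$, \eqref{gamma} gives
\[
\Big|2q_0(p_i-p_j)-\frac{y_j-y_i}{y_0y_iy_j}\Big|\le1 .
\]
By \eqref{close}, the first term has absolute value less than $\delta^2=|y_0|^{-1}$. So $|y_j-y_i|<1$, which means that $\ell_j-\ell_i\in L_0$. Then $y_j-y_i$ is a constant multiple of $y_0$, and the same inequality yields
\begin{equation}\label{pij}
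|p_i-p_j|\le\delta^{-1}\qquad(i,j\in I_1).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} Let $p_*$ be one of the $p_j$ with $j\in I_1$. Consider the point of $F^{2N}$ whose $p$-coordinates indexed by $I_1$ equal $p_*$, whose $q$-coordinates indexed by $I_0$ equal $q_0$, and whose other coordinates vanish. By \eqref{qj}, \eqref{pj} and \eqref{pij}, it differs from $(p,q)$ by at most $\delta^{-1}$ in each coordinate. In particular,
\begin{equation}\label{Kapprox}
|3K-m(q_0-p_*)|\le\delta^{-1}.
\end{equation}

We have $\Phi(p,q)=0$, the polynomial $\Phi-\Phi_0$ is linear, and $\Phi_0$ is cubic. So the value of $\Phi_0$ at the new point has absolute value at most $\delta$. By \eqref{split}, this value is
\[
m\,(q_0-p_*)\Big[(3+2m)(q_0^2+q_0p_*+p_*^2)-\tfrac43m(3+m)\,q_0p_*\Big].
\]
By \eqref{close}, $p_*/q_0$ restricts to $1$ on $E$. Hence the square bracket, divided by $q_0^2$, restricts to
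\[
\tfrac13\,(27+6m-4m^2).
\]
The integer $27+6m-4m^2$ is odd, so it is not zero, and the bracket has absolute value $\delta^2$. Therefore $|q_0-p_*|\le\delta^{-1}$. Now \eqref{Kapprox} gives $|K|\le\delta^{-1}<1$, contrary to the choice of $E$.

\medskip
All three cases are impossible. So $H$ is locally constant, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
When $\kappa$ is a non-zero constant, \eqref{basic} reduces to $\varepsilon\tr A^2=\alpha$. With Theorem \ref{main}, this gives the equivalence in Corollary \ref{cor1}. By the Gauss equation, the scalar curvature is then $n(n-1)c+\varepsilon n^2H^2-\alpha$.

The position vector of a null 2-type hypersurface has the form $\phi=\phi_0+\phi_1$, where $\Delta\phi_0=0$ and $\Delta\phi_1=\alpha\phi_1\not\equiv0$. Since $\Delta\phi=-n\vec H$, such a hypersurface is non-minimal and satisfies \eqref{pmcv}.

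Finally, a non-minimal biharmonic hypersurface has $\tr A^2=n\varepsilon c$ by Corollary \ref{cor1}. If $\varepsilon c\le0$ and the principal curvatures are real, they must all vanish. Then $H=0$, a contradiction.
\end{proof}

\end{document}
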